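\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Positivity of the Green function for higher order elliptic operators under Lipschitz perturbations of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We prove that the Green function of the polyharmonic Dirichlet problem in a ball stays positive under small Lipschitz deformations of the ball and small bounded measurable perturbations of the leading coefficients. The order and the dimension are arbitrary, and Reifenberg flat boundaries are allowed. In particular, the Boggio--Hadamard conjecture holds for all convex sets sufficiently close to a ball in measure, including the regular polygons with sufficiently many sides. For the clamped plate, the Lipschitz norm cannot be replaced by a H\"older norm or by a $W^{1,p}$ norm with $p<\infty$.

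\vspace{11pt}
\noindent
{\bf Keywords:} Higher order elliptic equations, clamped plate, Green function, positivity, domain perturbation.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35J40, 35J08, 35B09, 31B30.

\section{Introduction}

Let $\Omega$ be a bounded open set in $\R^N$, $N\ge 2$, and let $m\in\mathbb N$. This paper concerns the Dirichlet problem for the operator
\begin{equation}\label{op}
Hu=(-1)^m\,{\rm div}^m\bigl(A(x)\nabla^m u\bigr),\qquad x\in\Omega,
\end{equation}
where $A$ is symmetric, bounded, measurable and uniformly elliptic. If $A=I$ then $H=(-\Delta)^m$, and for $m=N=2$ this is the clamped plate. We ask when the Green function $G$ is positive, that is, when every non-negative load produces a non-negative deflection.

For $m=1$ the answer is given by the maximum principle. For $m\ge2$, Boggio \cite{bog} showed in 1905, by an explicit formula, that the Green function of $(-\Delta)^m$ in a ball is positive. The conjecture of Boggio and Hadamard that this holds for all convex plates was disproved by Duffin \cite{duf} for a strip and by Garabedian \cite{gar} for an ellipse. Sharp corners also force changes of sign, see Coffman and Duffin \cite{cofduf}. We refer to Gazzola, Grunau and Sweers \cite{ggs} for the history, and to Dai, Sun and Zhang \cite{dsz} for a recent instance of the difficulties caused by the lack of positivity. What remains of the conjecture is a stability problem: which perturbations of the ball, and of the operator, preserve positivity?

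The answers known to us require considerable smoothness. In the plane, Grunau and Sweers \cite{gs96} treated domains close to a disc in the $C^{2m}$ sense. They also allowed principal parts which are powers of a second order operator with smooth coefficients close to those of the Laplacian. Sassone \cite{sas} weakened the assumption on the domain to closeness in $C^{m,\gamma}$, which for the plate means that the curvature is almost constant in a H\"older norm. For $m=2$ and $N\ge3$, Grunau and Robert \cite{gr} proved positivity for $C^{4,\gamma}$ perturbations of a ball. They also proved that $G$ is positive near the diagonal in every bounded domain of class $C^{4,\gamma}$. See Pulst \cite{pul} for higher order operators in smooth domains, and \cite{gs97} for lower order terms, which we do not consider. None of these results applies to a polygon or to discontinuous leading coefficients.

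In this paper we determine how much smoothness is needed. In Corollary~\ref{lip} we prove that there exists $\eps>0$, depending only on $m$ and $N$, such that
\begin{equation}\label{pos}
G(x,y)>0\quad\mbox{for all }x,y\in\Omega,\ x\ne y,
\end{equation}
whenever $\Omega$ is the image of the unit ball $B_1$ under a map $\phi$ and
\begin{equation}\label{small}
{\rm Lip}(\phi-{\rm id})<\eps,\qquad \|A-I\|_\infty<\eps .
\end{equation}
Thus curvature plays no role, and the condition on $\phi$ involves one derivative whatever the order of the operator. The same conclusion holds if the condition on $\phi$ is replaced by the requirement that $\Omega$ be convex and $|\Omega\vartriangle B_1|<\eps$. In particular, it holds for the clamped regular polygons with sufficiently many sides.

Both statements follow from Theorem~\ref{main}, according to which, among Reifenberg flat open sets, positivity is stable with respect to the Lebesgue measure of the symmetric difference. Such sets may have fractal boundaries. In Theorem~\ref{local} we also prove that $G$ is positive near the diagonal in every sufficiently flat bounded open set, in particular in every bounded open set of class $C^1$.

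In Section~\ref{example} we show that, for the clamped plate, smallness of $\phi-{\rm id}$ in $C^{0,\gamma}$ with $\gamma<1$, or in $W^{1,p}$ with $p<\infty$, is not enough. The Lipschitz norm is therefore optimal in these scales. We do not compute $\eps$.

Our starting point is the method used by Burenkov and Lamberti \cite{bl} to estimate the variation of eigenvalues. They carry functions from one open set to another by a linear \emph{transition operator} which acts as the identity outside a set of small measure. H\"older's inequality then bounds the error by a power of that measure. The feature which matters here is that higher summability of derivatives is needed on only one of the two sets. Their operators are built for boundaries of class $C^{m-1,1}$; in our situation a cut-off can take their place. We use the method at every boundary point and every scale, with a half-space as the regular set.

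The main difficulty is that in a rough domain $G$ is not comparable with the $m$-th power of the distance $d$ from the boundary. Hence it cannot be treated as a pointwise small perturbation of Boggio's kernel. We show instead that the property of being close to \emph{some} positive multiple of $d^m$ passes from each scale to the next one. The multiple may tend to zero or to infinity, but it cannot change sign. A duality argument then allows both variables of $G$ to approach the boundary.

Iterated comparison with a half-space is a familiar tool in the regularity theory on flat domains, see Dong and Kim \cite{dk}. The propagation of approximate positivity through the scales is in the spirit of the proof of the second order boundary Harnack principle by De Silva and Savin \cite{dss}. The use of Boggio's half-space kernel as the model for two nearby points close to the boundary is taken from \cite{gr}.

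\section{Preliminaries and notation}

All functions are real-valued. Elements of $L^2(U)$ and $W^{m,2}_0(U)$ are extended by zero to $\R^N$. The letters $c,C$ denote positive constants depending only on $m$ and $N$; any further dependence is indicated by a subscript. We write $B_r=B(0,r)$ and
$$
\la f,g\ra=\int_{\R^N}fg\,dx,\qquad \|u\|_{x,r}=r^{-N/2}\|u\|_{L^2(B(x,r))},\qquad [u]=\|\nabla^mu\|_{L^2(\R^N)},
$$
where $\nabla^m u$ is the symmetric tensor of all derivatives of order $m$. For an open set $D$ we put $d_D(x)={\rm dist}(x,\R^N\setminus D)$, and $d=d_\Omega$. We fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and we put $\eta_L(x)=\eta(x/L)$.

The coefficient $A(x)$ is a symmetric linear map on the symmetric tensors of order $m$, and $\|A-I\|_\infty$ is the essential supremum of the operator norm of $A(x)-I$. We assume that $\|A-I\|_\infty\le1/2$ and that $A=I$ outside $\Omega$. Let
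$$
Q(u,v)=\int A\nabla^mu\cdot\nabla^mv\,dx,\qquad Q_0(u,v)=\int \nabla^mu\cdot\nabla^mv\,dx .
$$
For $f\in L^2(\R^N)$, let $\G f\in W^{m,2}_0(\Omega)$ be the solution of $Q(\G f,\varphi)=\la f,\varphi\ra$ for all $\varphi\in W^{m,2}_0(\Omega)$. The operator $\G$ is self-adjoint and compact, and
\begin{equation}\label{var}
\la f,\G f\ra=\sup_{0\ne u\in W^{m,2}_0(\Omega)}\frac{\la f,u\ra^2}{Q(u,u)} .
\end{equation}
By $\G_D$ we denote the corresponding operator for $A=I$ on an open set $D$. If $D$ is a half-space, $f$ is assumed to have compact support, and $W^{m,2}_0(D)$ is replaced by the completion $\dot W^{m,2}_0(D)$ of $C_c^\infty(D)$ with respect to $[\,\cdot\,]$. Rigid motions and dilations preserve the form of (\ref{op}) and the number $\|A-I\|_\infty$, and we use them freely.

\begin{defn}\label{flat}
Let $0<\delta\le1/8$ and $R>0$. A non-empty bounded open set $\Omega$ is called $(\delta,R)$-flat if for all $z\in\partial\Omega$ and $0<r\le R$ there is a unit vector $\nu$ such that
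$$
\{x\in B(z,r):(x-z)\cdot\nu>\delta r\}\subset\Omega\cap B(z,r)\subset\{x:(x-z)\cdot\nu>-\delta r\}.
$$
If in addition $\|A-I\|_\infty\le\delta$, the pair $(\Omega,A)$ is called $(\delta,R)$-admissible.
\end{defn}

This is the usual Reifenberg condition. A bounded open set of class $C^1$ is $(\delta,R)$-flat for every $\delta$, with $R$ depending on $\delta$.

Let $z,r,\nu$ be as in Definition~\ref{flat}. The ball $B(z+r\nu/2,r/4)$ is contained in $\Omega$, and the ball $B(z-r\nu/2,r/4)$ is disjoint from $\Omega$. Hence the Poincar\'e inequality
\begin{equation}\label{poin}
\sum_{j=0}^m r^{j-m}\|\nabla^ju\|_{L^2(B(z,r))}\le C\|\nabla^mu\|_{L^2(B(z,r))}
\end{equation}
holds for $u\in W^{m,2}_0(\Omega)$, as it does for every function in $W^{m,2}(B(z,r))$ which vanishes on a ball of radius $r/4$ contained in $B(z,r)$. The inclusions in Definition~\ref{flat} also give
\begin{equation}\label{dist}
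|d(x)-((x-z)\cdot\nu)_+|\le\delta r,\qquad x\in B(z,r/2).
\end{equation}
Moreover,
\begin{equation}\label{size}
c(d(x)+r)^m\le\|d^m\|_{x,r}\le C(d(x)+r)^m,\qquad x\in\Omega,\ 0<r\le R.
\end{equation}
For the lower bound, integrate over $B(x,r/8)$ if $r\le4d(x)$. If $r>4d(x)$ and $z$ is a boundary point nearest to $x$, use the ball of radius $r/8$ contained in $\Omega\cap B(z,r/2)\subset B(x,r)$.

\begin{defn}
For an open set $U\subset\R^N$, let $\Sol(U)$ be the space of all $u\in L^2(U)\cap W^{m,2}_{loc}(U)$ such that $\zeta u\in W^{m,2}_0(\Omega)$ for all $\zeta\in C_c^\infty(U)$, and $Q(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega\cap U)$.
\end{defn}

Thus $\Sol(U)$ consists of the solutions in $\Omega\cap U$ with zero Dirichlet data on $\partial\Omega\cap U$. By density, $Q(u,\zeta\varphi)=0$ for $u\in\Sol(U)$, $\zeta\in C_c^\infty(U)$ and $\varphi\in W^{m,2}_0(\Omega)$. Testing with $\zeta^{2m}u$ and absorbing the intermediate derivatives gives the standard Caccioppoli inequality (cf.\ Barton \cite{bar})
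\begin{equation}\label{cacc}
\sum_{j=0}^m r^j\|\nabla^ju\|_{x,r/2}\le C\|u\|_{x,r},\qquad u\in\Sol(B(x,r)).
\end{equation}

\begin{lem}\label{interior}
There exists $\delta_*\in(0,1/8]$, depending only on $m,N$, such that if $\|A-I\|_\infty\le\delta_*$ and $B(x,r)\subset\Omega$, then every $u\in\Sol(B(x,r))$ is continuous and satisfies $|u(x)|\le C\|u\|_{x,r}$.
\end{lem}

{\bf Proof.} Let $x=0$, $r=1$, and let $v\in u+W^{m,2}_0(B_{1/2})$ solve $\Delta^mv=0$ in $B_{1/2}$. Then $[u-v]^2=(Q_0-Q)(u,u-v)$, so (\ref{cacc}) gives $\|u-v\|_{L^2(B_{1/2})}\le C\delta_*\|u\|_{0,1}$. Constants belong to $\Sol(B_1)$. Hence the interior gradient estimate for $v$ yields, for $\theta\le1/4$,
$$
\inf_{b\in\R}\|u-b\|_{0,\theta}\le C(\theta+\delta_*\theta^{-N/2})\inf_{b\in\R}\|u-b\|_{0,1}.
$$
Choose $\theta$, and then $\delta_*$, so that the factor on the right is at most $\theta^{1/2}$. Iteration and Campanato's criterion complete the proof.\hfill$\Box$\\

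From now on $\|A-I\|_\infty\le\delta_*$. Let $y\in\Omega$ and $0<r\le d(y)$. By Lemma~\ref{interior} there is $f_{y,r}\in L^2(B(y,r))$ such that $u(y)=\la f_{y,r},u\ra$ for all $u\in\Sol(B(y,r))$, and
\begin{equation}\label{repr}
\int f_{y,r}\,dx=1,\qquad \|f_{y,r}\|_{L^2}\le Cr^{-N/2},\qquad \|f_{y,r}\|_{L^1}\le C .
\end{equation}
If $g\in L^2(\R^N)$ vanishes in $B(y,r)$, then $\G g\in\Sol(B(y,r))$, so $(\G g)(y)=\la \G f_{y,r},g\ra$. Therefore $\G f_{y,r}$ does not depend, outside $B(y,r)$, on the choices made. These functions define the Green function $G(\cdot,y)$. It belongs to $\Sol(\R^N\setminus\overline{B(y,r)})$ for every $r>0$, and
\begin{equation}\label{green}
(\G g)(y)=\int G(x,y)g(x)\,dx\quad\mbox{if $g$ vanishes near $y$}.
\end{equation}
Furthermore, if $r\le\min\{d(x),d(y),|x-y|/4\}$, then
\begin{equation}\label{green2}
G(x,y)=\la f_{x,r},\G f_{y,r}\ra=G(y,x).
\end{equation}

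We shall use two classical facts about $(-\Delta)^m$. The first is Boggio's formula \cite{bog}, \cite[Section~2.6]{ggs}. Put $p(x)=(\rho^2-|x-x_0|^2)/\rho$ if $D=B(x_0,\rho)$, and $p=2d_D$ if $D$ is a half-space. Then the kernel of $\G_D$ is given, for $x,y\in D$, by
\begin{align}\label{boggio}
G_D(x,y)&=k|x-y|^{2m-N}\int_0^{p(x)p(y)/|x-y|^2}\frac{t^{m-1}\,dt}{(1+t)^{N/2}}\\
&=k\,p(x)^mp(y)^m\int_0^1\frac{t^{m-1}\,dt}{(|x-y|^2+t\,p(x)p(y))^{N/2}},\nonumber
\end{align}
where $k>0$ depends only on $m,N$.

The second is regularity up to a flat boundary \cite{adn}. Let $\Pi$ be a half-space, let $v\in W^{m,2}(B_{2L})$ vanish outside $\Pi$, and let $(-\Delta)^mv=f$ in $\Pi\cap B_{2L}$. Then for all $j\ge0$
\begin{equation}\label{reg}
\|v\|_{W^{2m+j,2}(\Pi\cap B_L)}\le C_{L,j}\bigl(\|f\|_{W^{j,2}(\Pi\cap B_{2L})}+\|v\|_{L^2(B_{2L})}\bigr).
\end{equation}

\begin{defn}\label{bset}
For an open set $D$ with Green function $G_D$, put
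$$K_D(x,y)=G_D(x,y)\,d_D(x)^{-m}d_D(y)^{-m}.$$
A bounded open set $D$ of class $C^\infty$ is called a Boggio set if $K_D$ extends to a positive continuous function on $\{(x,y)\in\overline D\times\overline D:x\ne y\}$.
\end{defn}

By (\ref{boggio}), every ball is a Boggio set.

\section{A transition operator for flat open sets}

This section is devoted to the following comparison with a half-space. Here and below, a statement proved for one value of $\delta$ remains valid for all smaller values.

\begin{thm}\label{comp}
For every $\eps\in(0,1/100)$ there exists $\delta>0$, depending only on $\eps,m,N$, with the following property. If $(\Omega,A)$ is $(\delta,R)$-admissible, $z\in\partial\Omega$ and $0<r\le\delta R$, then there is an open half-space $\Pi$ containing $z$ such that
\begin{enumerate}
\item[(i)] $|d-d_\Pi|\le\eps r$ in $B(z,r)$;
\item[(ii)] for all $f\in L^2(B(z,r))$
$$
\sum_{j=0}^m r^j\|\nabla^j(\G f-\G_\Pi f)\|_{L^2(B(z,r))}\le\eps r^{2m}\|f\|_{L^2}.
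$$
\end{enumerate}
\end{thm}

The proof uses no regularity of $\G f$ beyond the energy space. All the regularity is taken from $\G_\Pi f$, which is carried to $\Omega$ by the operator $T$ of the next lemma.

\begin{lem}\label{trans}
Let $L\ge8$, $0<t\le1/4$, $\Pi=\{x_N>-t\}$ and $S=\{x\in B_L:-t<x_N<3t\}$. Assume that $\{x\in B_L:x_N>t\}\subset\Omega$. There is a linear map $T:\dot W^{m,2}_0(\Pi)\to W^{m,2}_0(\Omega)$, with $Tw=w$ in $B_{L/2}\setminus S$, such that if $w=\G_\Pi f$ and $f\in L^2(B_1)$ has norm one, then
\begin{equation}\label{tail}
[w]\le C,\qquad \|\nabla^mw\|_{L^2(\R^N\setminus B_{L/2})}\le CL^{-N/2},
\end{equation}
and
\begin{equation}\label{meas}
[w-Tw]\le CL^{-N/2}+C_L|S|^{\frac1{2N}} .
\end{equation}
\end{lem}

{\bf Proof.} Fix a smooth function $\chi$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\chi_t(x)=\chi(x_N/t)$ and $Tw=\chi_t\eta_Lw$. This function has compact support in $\Omega$.

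The bound $[w]\le C$ follows from $[w]^2=\la f,w\ra$ and the Poincar\'e inequality on $B_1$. Differentiating the second formula in (\ref{boggio}) gives
$$
|\nabla^jw(x)|\le C|x|^{m-j-N},\qquad |x|\ge4,\ 0\le j\le m .
$$
This proves (\ref{tail}) and shows that $[(1-\eta_L)w]\le CL^{-N/2}$.

It remains to estimate $(1-\chi_t)v$, where $v=\eta_Lw$. Since $v=0$ for $x_N<-t$, integration in $x_N$ gives $\|\nabla^jv\|_{L^2(S)}\le Ct^{m-j}\|\nabla^mv\|_{L^2(S)}$. By (\ref{reg}) and the Sobolev embedding, $\|\nabla^mv\|_{L^q(\Pi)}\le C_L$ for $q=2N/(N-1)$. The Leibniz rule and H\"older's inequality now yield
$$
[(1-\chi_t)v]\le C\|\nabla^mv\|_{L^2(S)}\le C_L|S|^{\frac12-\frac1q},
$$
and (\ref{meas}) follows.\hfill$\Box$\\

{\bf Proof of Theorem~\ref{comp}.} Let $z=0$, $r=1$ and $\|f\|_{L^2}=1$. Let $L\ge8$, to be chosen, and assume that $t=\delta L\le1/4$. Then $L\le R$. We apply Definition~\ref{flat} in $B_L$, rotate so that $\nu=e_N$, and use the notation of Lemma~\ref{trans}. Note that $\Omega\cap B_L\subset\Pi$ and $|S|\le C\delta L^N$. By (\ref{dist}), $|d-d_\Pi|\le2t$ in $B_1$.

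Let $\varphi\in W^{m,2}_0(\Omega)$. Then $\eta_L\varphi\in\dot W^{m,2}_0(\Pi)$, hence $\la f,\varphi\ra=Q_0(w,\eta_L\varphi)$. The function $(1-\eta_L)\varphi$ vanishes in $B_{L/2}$, and $[(1-\eta_L)\varphi]\le C[\varphi]$ by (\ref{poin}). Thus (\ref{tail}) gives
$$
|Q_0(w,\varphi)-\la f,\varphi\ra|\le CL^{-N/2}[\varphi].
$$
We insert this bound and (\ref{meas}) in the identity
$$
Q(Tw-\G f,\varphi)=Q(Tw-w,\varphi)+(Q-Q_0)(w,\varphi)+Q_0(w,\varphi)-\la f,\varphi\ra ,
$$
and take $\varphi=Tw-\G f$. Using (\ref{meas}) once more, we obtain
$$
[\G f-w]\le CL^{-N/2}+C_L\delta^{\frac1{2N}} .
$$
Both $\G f$ and $w$ vanish in $B(-e_N/2,1/4)$, so the same bound holds for $\|\G f-w\|_{W^{m,2}(B_1)}$. It suffices to choose first $L$ large and then $\delta$ small.\hfill$\Box$

\section{Positivity of solutions up to the boundary}

The next theorem is our substitute for the maximum principle. Its point is that $d(x)$ may be arbitrarily small compared with $r$.

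\begin{thm}\label{cone}
There exist $\eps_0\in(0,1)$ and $\delta_1\in(0,\delta_*]$, depending only on $m,N$, with the following property. Let $(\Omega,A)$ be $(\delta,R)$-admissible with $\delta\le\delta_1$, and let $x\in\Omega$, $0<r\le\delta R$. If $u\in\Sol(B(x,r))$ and, for some $a>0$,
$$
\|u-ad^m\|_{x,r}\le\eps_0\,a\,\|d^m\|_{x,r},
$$
then $u(x)>0$.
\end{thm}

We first treat the case $r\le4d(x)$. We then prove the step by which the general case is reduced to it.

\begin{lem}\label{whit}
There exists $\eps_1>0$, depending only on $m,N$, such that if $0<r\le4d(x)$, $a>0$, $u\in\Sol(B(x,r))$ and $\|u-ad^m\|_{x,r}\le\eps_1a\,d(x)^m$, then $u(x)>0$.
\end{lem}

{\bf Proof.} Let $0<\sigma\le1/4$. The ball $B(x,\sigma r)$ lies in $\Omega$, and $|d^m-d(x)^m|\le C\sigma d(x)^m$ there. Lemma~\ref{interior}, applied to $u-a\,d(x)^m$, gives
$$
|u(x)-a\,d(x)^m|\le C(\sigma+\eps_1\sigma^{-N/2})\,a\,d(x)^m .
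$$
Choose first $\sigma$ and then $\eps_1$ small.\hfill$\Box$

\begin{lem}\label{step}
There exist $\theta\in(0,1/8]$ and $\bar\eps\in(0,1)$, depending only on $m,N$, such that for every $\eps\in(0,\bar\eps]$ there is $\delta>0$, depending only on $\eps,m,N$, with the following property. Let $(\Omega,A)$ be $(\delta,R)$-admissible, $z\in\partial\Omega$, $0<r\le\delta R$ and $u\in\Sol(B(z,r))$. If
$$
\|u-ad^m\|_{z,r}\le\eps a r^m
$$
for some $a>0$, then
$$
\|u-a'd^m\|_{z,\theta r}\le\eps a'(\theta r)^m
$$
for some $a'>0$.
\end{lem}

{\bf Proof.} Let $z=0$, $r=1$, $a=1$. Let $\Pi$ be given by Theorem~\ref{comp} with a parameter $\eps'<\min\{\eps,\theta,1/100\}$ in place of $\eps$.

{\it Step 1.} We approximate $u$ by a polyharmonic function in $\Pi$. By (\ref{cacc}), $\|u\|_{W^{m,2}(B_{1/2})}\le C$. Put $\zeta=\eta_{1/2}$ and
$$
F(\varphi)=Q(\zeta u,\varphi)-Q(u,\zeta\varphi).
$$
Then $|F(\varphi)|\le C\|\varphi\|_{W^{m,2}(B_{1/2})}$, and $F(\varphi)=0$ for $\varphi\in C_c^\infty(B_{1/4})$. Let $v\in\dot W^{m,2}_0(\Pi)$ solve $Q_0(v,\varphi)=F(\varphi)$ for all $\varphi\in\dot W^{m,2}_0(\Pi)$. Then $\Delta^mv=0$ in $\Pi\cap B_{1/4}$.

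If $f\in L^2(B_{1/4})$, then $Q(u,\zeta\G f)=0$, and therefore
$$
\la f,u\ra=Q(\zeta u,\G f)=F(\G f),\qquad \la f,v\ra=Q_0(v,\G_\Pi f)=F(\G_\Pi f).
$$
By Theorem~\ref{comp}(ii), it follows that
\begin{equation}\label{approx}
\|u-v\|_{L^2(B_{1/4})}\le C\eps'.
\end{equation}

{\it Step 2.} The function $V=v-d_\Pi^m$ belongs to $W^{m,2}(B_{1/4})$, vanishes outside $\Pi$, and satisfies $\Delta^mV=0$ in $\Pi\cap B_{1/4}$. By the assumption, (\ref{approx}) and Theorem~\ref{comp}(i), $\|V\|_{L^2(B_{1/4})}\le C\eps$. Hence (\ref{reg}) gives $\|V\|_{C^{m+1}(\overline\Pi\cap B_{1/8})}\le C\eps$.

Let $z'$ be the point of $\partial\Pi$ nearest to $0$, so that $|z'|\le\eps'<\theta$. All derivatives of $V$ of order at most $m$ vanish at $z'$, with the possible exception of the $m$-th normal derivative. By Taylor's formula there is $\beta$ with $|\beta|\le C\eps$ such that
$$
|V-\beta d_\Pi^m|\le C\eps\theta^{m+1}\quad\mbox{in }B_\theta .
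$$
Put $a'=1+\beta$ and choose $\bar\eps$ so that $1/2\le a'\le2$. Since
$$
u-a'd^m=(u-v)+(V-\beta d_\Pi^m)+a'(d_\Pi^m-d^m),
$$
we get
$$
\|u-a'd^m\|_{0,\theta}\le C_1(\eps\theta^{m+1}+\eps'\theta^{-N/2}),
$$
where $C_1$ depends only on $m,N$. Choose $\theta$ with $C_1\theta\le1/4$, and then $\eps'$ with $C_1\eps'\theta^{-N/2}\le\eps\theta^m/4$. The right-hand side is then at most $\eps\theta^m/2\le\eps a'\theta^m$.\hfill$\Box$\\

{\bf Proof of Theorem~\ref{cone}.} If $r\le4d(x)$, the statement follows from Lemma~\ref{whit} and (\ref{size}), provided that $\eps_0$ is small.

Let $r>4d(x)$. Fix $\eps\le\bar\eps$ such that $(2/\theta)^{m+N/2}\eps\le\eps_1$, and let $\delta_1\le\delta_*$ be given by Lemma~\ref{step} for this $\eps$. Let $z$ be a boundary point nearest to $x$, and put $r_j=\theta^jr/2$. Then $B(z,r_0)\subset B(x,r)$, and
$$
\|u-ad^m\|_{z,r_0}\le C\eps_0ar_0^m\le\eps ar_0^m
$$
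if $\eps_0$ is small. By Lemma~\ref{step} there are numbers $a_j>0$ such that $\|u-a_jd^m\|_{z,r_j}\le\eps a_jr_j^m$ for all $j\ge0$.

Choose $j$ with $2d(x)\le r_j<2d(x)/\theta$. Then $B(x,d(x))\subset B(z,r_j)$, and
$$
\|u-a_jd^m\|_{x,d(x)}\le(2/\theta)^{m+N/2}\eps a_jd(x)^m\le\eps_1a_jd(x)^m .
$$
By Lemma~\ref{whit}, $u(x)>0$.\hfill$\Box$\\

Applying Theorem~\ref{cone} once in each variable, we can deduce the sign of $G$ at a given pair of points from a comparison of operators in $L^2$.

\begin{corol}\label{crit}
There exists $\eps_2\in(0,1)$, depending only on $m,N$, with the following property. Let $(\Omega,A)$ be $(\delta,R)$-admissible with $\delta\le\delta_1$. Let $x,y\in\Omega$, $0<r\le\delta R$, $|x-y|>2r$, and put $U=B(x,r)$, $V=B(y,r)$. Let $D$ be a half-space or a Boggio set. Assume that, for some $a>0$,
\begin{enumerate}
\item[(i)] $|d-d_D|\le\eps_2r$ in $U\cup V$;
\item[(ii)] $|K_D-a|\le\eps_2a$ in $(U\cap D)\times(V\cap D)$;
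\item[(iii)] $\|(\G-\G_D)g\|_{L^2(U)}\le\eps_2ar^{2m+N}\|g\|_{L^2}$ for all $g\in L^2(V)$.
\end{enumerate}
Then $G(x,y)>0$.
\end{corol}

{\bf Proof.} Let $e_U\in L^2(U)$ and $e_V\in L^2(V)$ be the restrictions of $d^m$, normalized to have norm one. Put $b=a\|d^m\|_{L^2(U)}\|d^m\|_{L^2(V)}$. By (i) and (ii), for all $x'\in U$ and $y'\in V$,
$$
|G_D(x',y')-a\,d(x')^md(y')^m|\le C\eps_2a\,(d(x)+r)^m(d(y)+r)^m,
$$
where $G_D=0$ outside $D\times D$. Together with (iii) and (\ref{size}), this gives
\begin{equation}\label{rank}
\|b^{-1}\G g-\la g,e_V\ra e_U\|_{L^2(U)}\le C\eps_2\|g\|_{L^2}\le\frac{\eps_0^2}{4}\|g\|_{L^2},\qquad g\in L^2(V),
\end{equation}
if $\eps_2$ is small.

Let $u_0=b^{-1}\G e_V$. For $g\in L^2(V)$ with $\|g\|_{L^2}\le1$, let $u=b^{-1}\G g-\la g,e_V\ra u_0$. Both functions belong to $\Sol(U)$. By (\ref{rank}),
$$
\|u_0-e_U\|_{L^2(U)}\le\eps_0^2/4,\qquad \|u\|_{L^2(U)}\le\eps_0^2/2 .
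$$
Hence the two functions $u_0\pm u/\eps_0$ are within distance $\eps_0$ of $e_U$ in $L^2(U)$. By Theorem~\ref{cone}, both are positive at $x$. Thus $u_0(x)>0$ and $|u(x)|\le\eps_0u_0(x)$.

On the other hand, (\ref{green}) gives $u(x)=\la b^{-1}G(\cdot,x)-u_0(x)e_V,g\ra$. Taking the supremum over $g$, we find
$$
\|G(\cdot,x)-bu_0(x)e_V\|_{L^2(V)}\le\eps_0\,bu_0(x).
$$
Since $G(\cdot,x)\in\Sol(V)$, a second application of Theorem~\ref{cone} shows that $G(y,x)>0$.\hfill$\Box$

\section{Stability of positivity via the Lebesgue measure}

We begin with pairs of points which are much closer to each other than to the boundary.

\begin{lem}\label{diag}
There exist $\delta_2\in(0,\delta_*]$, depending only on $m,N$, and for each $P\ge1$ a number $\tau(P)>0$, depending only on $m,N,P$, with the following property. Let $\|A-I\|_\infty\le\delta_2$, let $x\in\Omega$, and assume that
\begin{equation}\label{P}
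\sum_{j=0}^m d(x)^{j-m}\|\nabla^ju\|_{L^2(B(x,d(x)))}\le P[u],\qquad u\in W^{m,2}_0(\Omega).
\end{equation}
Then $G(x,y)>0$ whenever $0<|x-y|\le\tau(P)d(x)$.
\end{lem}

{\bf Proof.} Let $x=0$, $d(0)=1$ and $\rho=|y|\le1/4$. For $0<\sigma\le1/4$ put $f=f_{0,\sigma\rho}$ and $g=f_{y,\sigma\rho}$. These functions are supported in $B_{2\rho}$, and $G(0,y)=\la f,\G g\ra$ by (\ref{green2}).

{\it Case $N>2m$.} Let $\Gamma(x)=k_0|x|^{2m-N}$, where $k_0=k\int_0^\infty t^{m-1}(1+t)^{-N/2}dt$. By (\ref{boggio}),
$$
0\le\Gamma(x'-y')-G_{B_L}(x',y')\le C,\qquad x',y'\in B_{1/2},\ L\ge1 .
$$
Let $\varphi=f\pm g$, and choose $L$ such that $\Omega\subset B_L$. By (\ref{var}),
$$
(1+\delta_2)^{-1}\la\varphi,\G_{B_1}\varphi\ra\le\la\varphi,\G\varphi\ra\le(1-\delta_2)^{-1}\la\varphi,\G_{B_L}\varphi\ra .
$$
By (\ref{repr}) and Young's inequality, $\|\varphi\|_{L^1}\le C$ and $|\la\varphi,\Gamma*\varphi\ra|\le C(\sigma\rho)^{2m-N}$. Therefore
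$$
|\la\varphi,\G\varphi\ra-\la\varphi,\Gamma*\varphi\ra|\le C\delta_2(\sigma\rho)^{2m-N}+C .
$$
Also by (\ref{repr}), $\la f,\Gamma*g\ra\ge(k_0-C\sigma)\rho^{2m-N}$. Polarization now gives
$$
G(0,y)\ge\rho^{2m-N}\bigl(k_0-C\sigma-C\delta_2\sigma^{2m-N}-C\rho^{N-2m}\bigr).
$$
This is positive if we choose first $\sigma$, and then $\delta_2$ and $\rho$, sufficiently small.

{\it Case $N\le2m$.} Take $\sigma=1/4$ and put $\|\varphi\|_*=\la\varphi,\G\varphi\ra^{1/2}$. By the Cauchy--Schwarz inequality, $\la f,\G g\ra\ge\|f\|_*(\|f\|_*-\|f-g\|_*)$. It thus suffices to show that $\|f-g\|_*<\|f\|_*$ for small $\rho$. We use (\ref{var}), (\ref{repr}), (\ref{P}) and the fact that $f-g$ has integral zero.

If $N<2m$, then $W^{m,2}(B_1)\subset C^{0,1/2}(\overline{B_1})$, whence $\|f-g\|_*\le CP\rho^{1/2}$. Taking $u=\eta$ in (\ref{var}) gives $\|f\|_*\ge c$.

If $N=2m$, then $W^{m,2}(B_1)\subset W^{1,N}(B_1)$. The Poincar\'e inequality on $B_{2\rho}$ gives $|\la f-g,u\ra|\le C\|\nabla u\|_{L^N(B_{2\rho})}$, whence $\|f-g\|_*\le CP$. Let $n$ be the largest integer with $2^{-n}\ge2\rho$, and let $u(x)=\sum_{i=0}^{n-1}\eta(2^ix)$. Then $u=n$ on $B_{2\rho}$. Moreover $[u]^2=n[\eta]^2$, since the gradients of the summands are supported in non-overlapping annuli. Hence $\|f\|_*\ge c\sqrt n$, which tends to infinity as $\rho\to0$.\hfill$\Box$\\

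The following theorem does not require $\Omega$ to be close to any particular set.

\begin{thm}\label{local}
There exists $\delta_0>0$, depending only on $m,N$, such that for every $\Lambda>0$ there is $\kappa>0$, depending only on $m,N,\Lambda$, with the following property. If $(\Omega,A)$ is $(\delta_0,R)$-admissible and ${\rm diam}\,\Omega\le\Lambda R$, then
$$
G(x,y)>0\quad\mbox{for all }x,y\in\Omega\mbox{ with }0<|x-y|<\kappa R .
$$
\end{thm}

{\bf Proof.} We require $\delta_0\le\min\{\delta_1,\delta_2\}$. Let $\rho=|x-y|$, and let $z$ be a boundary point nearest to $x$.

If $d(x)>R/2$, then (\ref{P}) holds with $P=C(1+\Lambda)^m$ by the Friedrichs inequality in $\Omega$. In this case Lemma~\ref{diag} applies for $\rho\le\tau(P)R/2$. If $d(x)\le R/2$, then (\ref{poin}) in $B(z,2d(x))$ shows that (\ref{P}) holds with a constant $P_0$ depending only on $m,N$. In this case Lemma~\ref{diag} applies for $\rho\le\tau_0d(x)$, where $\tau_0=\tau(P_0)$.

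It remains to consider the case $d(x)<\rho/\tau_0$. Put $s=(2+1/\tau_0)\rho$ and $r=\sigma\rho$ with $\sigma\le1/4$. The balls $U=B(x,r)$ and $V=B(y,r)$ lie in $B(z,s)$. Assume that $s\le\delta_0R$, and let $\Pi$ be the half-space given by Theorem~\ref{comp} for the ball $B(z,s)$ and a parameter $\eps$ to be chosen. Then $d_\Pi\le2s$ in $B(z,s)$. By (\ref{boggio}),
$$
K_\Pi(x',y')=4^mk\int_0^1\frac{t^{m-1}\,dt}{\bigl(|x'-y'|^2+4t\,d_\Pi(x')d_\Pi(y')\bigr)^{N/2}} .
$$
On $U\times V$, the expression in parentheses lies between $\rho^2/4$ and $C\rho^2$, and for each $t$ its oscillation is at most $C\sigma\rho^2$. Let $a$ be the value of the right-hand side at $(x,y)$. Then $a\ge c\rho^{-N}$, and $|K_\Pi-a|\le C\sigma a$ in $(U\cap\Pi)\times(V\cap\Pi)$.

We fix $\sigma$ so that condition (ii) of Corollary~\ref{crit} holds. Conditions (i) and (iii) follow from Theorem~\ref{comp} provided that
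$$
\eps s\le\eps_2\sigma\rho,\qquad \eps s^{2m}\le\eps_2\,c\rho^{-N}(\sigma\rho)^{2m+N}.
$$
Both inequalities hold for an $\eps$ depending only on $m,N$, and this choice determines $\delta_0$. Corollary~\ref{crit} then gives $G(x,y)>0$. The condition $s\le\delta_0R$ is satisfied if $\kappa$ is small.\hfill$\Box$\\

We can now prove our main result.

\begin{thm}\label{main}
Let $\delta_0$ be as in Theorem~\ref{local}, let $D$ be a Boggio set, for instance a ball, and let $R>0$. There exists $\eps>0$, depending only on $m,N,D,R$, such that $G(x,y)>0$ for all distinct $x,y\in\Omega$, whenever $\Omega$ is $(\delta_0,R)$-flat and
$$
|\Omega\vartriangle D|<\eps,\qquad \|A-I\|_\infty<\eps .
$$
\end{thm}

{\bf Proof.} Let $(\Omega_j,A_j)$ be $(\delta_0,R)$-admissible pairs with $|\Omega_j\vartriangle D|\to0$ and $\|A_j-I\|_\infty\to0$. Denote the associated objects by $d_j$, $\G_j$, $G_j$. It suffices to prove that $G_j>0$ for all large $j$.

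{\it Step 1.} We claim that $d_j\to d_D$ uniformly. Let $0<t\le R$. If $x\in\Omega_j$, then $|B(x,t)\cap\Omega_j|\ge ct^N$, and if $x\notin\Omega_j$, then $|B(x,t)\setminus\Omega_j|\ge ct^N$. This is clear if $B(x,t/2)$ does not meet $\partial\Omega_j$. Otherwise it follows from Definition~\ref{flat}, applied with radius $t/2$ at a boundary point in $B(x,t/2)$. Consequently, for large $j$,
\begin{equation}\label{haus}
\{x:d_D(x)>t\}\subset\Omega_j\subset\{x:{\rm dist}(x,D)<t\}.
\end{equation}
Since $D$ is smooth and $t$ is arbitrary, the claim follows.

{\it Step 2.} We claim that $\G_j\to\G_D$ in the operator norm of $L^2(\R^N)$. Let $f_j$ converge weakly to $f$ in $L^2$. The functions $\G_jf_j$ are supported in a fixed ball and are bounded in $W^{m,2}(\R^N)$. Any weak limit $u$ of a subsequence vanishes almost everywhere outside $D$, hence belongs to $W^{m,2}_0(D)$. By (\ref{haus}), $Q_0(u,\varphi)=\la f,\varphi\ra$ for all $\varphi\in C_c^\infty(D)$, so $u=\G_Df$. By the Rellich theorem, $\G_jf_j-\G_Df_j\to0$ in $L^2$. The same argument applies to every subsequence, which proves the claim.

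{\it Step 3.} By (\ref{haus}) and Theorem~\ref{local}, there is $\rho_0>0$ such that, for large $j$, $G_j(x,y)>0$ whenever $0<|x-y|<\rho_0$. The function $K_D$ is uniformly continuous, and has a positive minimum $a_0$, on the compact set
$$
E=\{(x',y')\in\overline D\times\overline D:|x'-y'|\ge\rho_0/2\}.
$$
Fix $r<\min\{\rho_0/4,\delta_0R\}$ so small that $K_D$ oscillates by at most $\eps_2a_0$ on the intersection of $E$ with any product of two balls of radius $r$.

Let $x,y\in\Omega_j$ with $|x-y|\ge\rho_0$. For large $j$, the balls $U=B(x,r)$ and $V=B(y,r)$ meet $D$, by (\ref{haus}). Let $a\ge a_0$ be any value of $K_D$ on $(U\cap D)\times(V\cap D)$. Then condition (ii) of Corollary~\ref{crit} holds. By Steps 1 and 2, conditions (i) and (iii) hold for all large $j$, uniformly in $x$ and $y$. Hence $G_j(x,y)>0$.\hfill$\Box$

\begin{corol}\label{lip}
There exists $\eps>0$, depending only on $m,N$, such that (\ref{pos}) holds if $\|A-I\|_\infty<\eps$ and one of the following conditions is satisfied:
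\begin{enumerate}
\item[(i)] $\Omega=\phi(B_1)$, where ${\rm Lip}(\phi-{\rm id})<\eps$ on $B_1$;
\item[(ii)] $\Omega$ is a convex open set and $|\Omega\vartriangle B_1|<\eps$.
\end{enumerate}
\end{corol}

{\bf Proof.} We verify the assumptions of Theorem~\ref{main} with $D=B_1$ and $R=\delta_0/4$.

(i) By Kirszbraun's theorem and a translation, we may assume that $\phi$ is defined on $\R^N$ and that $\phi(0)=0$. Then $\phi$ is a homeomorphism of $\R^N$, and $B_{1-\eps}\subset\Omega\subset B_{1+\eps}$. Let $z=\phi(\zeta)$ with $|\zeta|=1$, let $\nu=-\zeta$, and let $x=\phi(\xi)\in B(z,r)$. If $\eps\le1/2$, then $|\xi-\zeta|\le2r$ and $|(\xi-\zeta)-(x-z)|\le2\eps r$. Hence
$$
\bigl|\tfrac12(1-|\xi|^2)-(x-z)\cdot\nu\bigr|\le(2\eps+2r)r .
$$
Thus $\Omega$ is $(\delta_0,R)$-flat if $\eps\le\delta_0/4$.

(ii) Let $0<t\le1/2$. By convexity, $B_{1-t}\subset\Omega\subset B_{1+t}$ if $\eps$ is small. The Minkowski functional $h$ of $\Omega$ then satisfies $|\nabla h|\le1+2t$ and $\nabla h(x)\cdot x/|x|\ge1-2t$ almost everywhere. It follows that $|\nabla h(x)-x/|x||^2\le10t$, so $h(x)-|x|$ has Lipschitz constant at most $\sqrt{10t}$. For $z\in\partial\Omega$, $\nu=-z/|z|$ and $x\in B(z,r)$, we obtain
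$$
|1-h(x)-(x-z)\cdot\nu|\le(\sqrt{10t}+r)r .
$$
Since $\Omega=\{h<1\}$, this set is $(\delta_0,R)$-flat if $t$ is small.\hfill$\Box$

\begin{corol}
Under the assumptions of Theorem~\ref{main} or Corollary~\ref{lip}, if $f\in L^2(\Omega)$ is non-negative and not identically zero, then $\G f>0$ almost everywhere in $\Omega$. The first Dirichlet eigenvalue of $H$ is simple and has a positive eigenfunction.
\end{corol}

{\bf Proof.} Let $E,F$ be compact subsets of $\Omega$. Then $\la1_E,\G1_F\ra\ge0$, by (\ref{green}) if $E\cap F=\emptyset$ and by (\ref{var}) if $E=F$. Any two non-negative functions in $L^2(\Omega)$ can be approximated by non-negative combinations of the indicator functions of one family of pairwise disjoint compact sets. Hence $\G$ preserves non-negativity.

Choose disjoint compact sets $E_1,E_2\subset\Omega$ with $f1_{E_i}\ne0$. By (\ref{green}), $\G f\ge\G(f1_{E_i})>0$ almost everywhere in $\Omega\setminus E_i$, for $i=1,2$. This proves the first statement. The second follows from the Perron--Frobenius theorem for compact self-adjoint positivity improving operators.\hfill$\Box$

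\begin{rem}
Let $A^0$ be a constant symmetric coefficient with $A^0\xi^{\otimes m}\cdot\xi^{\otimes m}=|\xi|^{2m}$ for all $\xi\in\R^N$. By Plancherel's theorem, $A$ and $A-A^0+I$ define the same form on $W^{m,2}_0(\Omega)$. Hence $I$ can be replaced by $A^0$ in our results. They apply, for example, to $\Delta(w\Delta u)$ with $\|w-1\|_\infty$ small, and to Kirchhoff plates with any Poisson ratio and a measurable, almost constant stiffness.
\end{rem}

\section{An example}\label{example}

Let $m=N=2$ and $A=I$. We show that the Lipschitz norm in Corollary~\ref{lip} cannot be weakened to a H\"older or Sobolev norm, and that flatness cannot be omitted in Theorem~\ref{main}. The obstruction is the known change of sign near sharp corners, see \cite{cofduf}. For completeness we derive what we need from Duffin's theorem \cite{duf} that the Green function of the strip $\Sigma=\R\times(-1,1)$ changes sign. By that theorem, there are non-negative $f,g\in C_c^\infty(\Sigma)$ with disjoint supports such that $\la f,\G_\Sigma g\ra<0$.

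We claim that there is $\alpha\in(0,\pi/2)$ such that no bounded open set with a straight corner of opening $\alpha$ has a non-negative Green function. Otherwise there are sets $\Omega_j$ with non-negative Green functions and corners of opening $\alpha_j\to0$. After similarity transformations we may assume that
$$
\Omega_j\cap B_j=\{x\in B_j:|x_2|<1+x_1\tan(\alpha_j/2)\}.
$$
By the Poincar\'e inequality on a fixed ball, the functions $u_j=\G_{\Omega_j}g$ satisfy $\sup_j[u_j]<\infty$ and are bounded in $W^{2,2}_{loc}(\R^2)$. A weak limit $u$ vanishes outside $\Sigma$ and satisfies $[u]<\infty$, so it belongs to $W^{2,2}_0(\Sigma)$. It also solves $\Delta^2u=g$ in $\Sigma$. Hence $u=\G_\Sigma g$ and $\la f,\G_\Sigma g\ra\ge0$, a contradiction.

For small $t>0$, let $\Omega(t)$ be the union of $B_1$ and the open isosceles triangle with apex $(1+t,0)$, apex angle $\alpha$ and base on the line $x_1=1-t$. In polar coordinates,
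$$
\Omega(t)=\{(\rho,\vartheta):\rho<1+h_t(\vartheta)\},
$$
where $0\le h_t\le t$, ${\rm Lip}(h_t)\le C_\alpha$, and $h_t(\vartheta)=0$ for $Ct\le|\vartheta|\le\pi$. Thus $\Omega(t)=\phi_t(B_1)$ with $\phi_t(x)=(1+h_t(\vartheta))x$. The maps $\phi_t-{\rm id}$ are uniformly Lipschitz, bounded by $t$, and supported in a sector of area $O(t)$. Therefore, as $t\to0$,
$$
|\Omega(t)\vartriangle B_1|\to0,\qquad\|\phi_t-{\rm id}\|_{C^{0,\gamma}(\overline{B_1})}\to0,\qquad\|\phi_t-{\rm id}\|_{W^{1,p}(B_1)}\to0
$$
for all $\gamma<1$ and $p<\infty$. Nevertheless, the Green function of each $\Omega(t)$ takes negative values.

Finally, the smallness assumption on $A-I$ cannot be dropped either. A linear change of variables turns Garabedian's ellipse \cite{gar} into a disc, and $\Delta^2$ into an operator with constant coefficients whose Green function in the disc changes sign.

\end{document}
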